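\documentclass[envcountsame,a4paper]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\VCSP}{\mbox{\rm VCSP}}
\newcommand{\MinCSP}{\mbox{\sc Min CSP}}
\newcommand{\MaxCut}{\mbox{\sc Max Cut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ex}{\langle\Gamma\rangle}
\newcommand{\tup}[1]{\boldsymbol{#1}}
\newcommand{\rev}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{Min CSP on Four Elements: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Jonsson, Kuivinen, and Thapper classified the complexity of Min CSP on
a four-element domain. They showed that a core language is tractable if
it is submodular on a chain or has a 1-defect chain multimorphism, and
NP-hard in all other cases. We give a short and elementary proof of
this theorem. Unless the language encodes Max Cut, its binary functions
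lead to a linear order on the domain, and the multimorphism is obtained
by erasing at most one comparison from that order. All the tractable
cases are then solved by one linear program, whose rounding is analysed
by sorting the rows of a table. The proof needs no algorithm for
submodular or bisubmodular minimisation and no earlier classification.
Its only outside ingredients are the tractability of linear programming
and the NP-hardness of Max Cut.
\end{abstract}

\section{Introduction}

In a \emph{constraint satisfaction problem} (CSP), variables must be
given values from a finite domain so that a list of constraints is met.
When this is impossible, one may ask for an assignment that violates as
few constraints as possible. This is the problem \MinCSP. It is a
special case of the \emph{valued} CSP~\cite{SFV}, in which a constraint
charges a cost that depends on the values of its variables. Only finite
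costs occur in this paper.

\begin{definition}
Let $D$ be a finite set and let $\Gamma$ be a finite set of functions
$h:D^k\to\Q$, of possibly different arities. The problem
$\VCSP(\Gamma)$ is the following.
\begin{description}
\item[Instance:] A finite set $V$ of variables and an expression
$\sum_i\rho_i h_i(\tup v_i)$, with weights $\rho_i\in\Q_{\ge0}$,
functions $h_i\in\Gamma$, and tuples $\tup v_i$ of variables.
\item[Solution:] An assignment $\sigma:V\to D$.
\item[Measure:] The number $\sum_i\rho_i h_i(\sigma(\tup v_i))$, to be
minimised.
\end{description}
If all functions in $\Gamma$ are $\{0,1\}$-valued, the problem is
written $\MinCSP(\Gamma)$.
\end{definition}

The set $\Gamma$ is the \emph{language}. The complexity of \MinCSP{}
was first determined for languages on two elements~\cite{Creignou}, on
three elements~\cite{JKK}, and for languages with all unary
$\{0,1\}$-valued functions~\cite{DJKK}. In each of these settings, the
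tractable cores are submodular on a chain. Jonsson, Kuivinen, and
Thapper~\cite{JKT} then settled the four-element case and found one
more source of tractability, the \emph{1-defect chain multimorphisms}.
Their proof has three substantial parts. The algorithm combines
submodular and bisubmodular minimisation through congruences. A
minimal-counterexample argument reduces the multimorphism inequality to
binary functions. Finally, the multimorphism is constructed by studying
loops, odd paths and odd cycles in a graph of partial multimorphisms,
with separate cases according to which two-element sets are definable.

Later work covers all finite domains. A finite-valued language with a
binary symmetric fractional polymorphism is solved by the basic linear
programming relaxation~\cite{TZ12,KTZ}, and Thapper and
\v{Z}ivn\'y~\cite{TZ16} proved that all other cores are NP-hard. These
theorems give a dichotomy on four elements, but their proofs are long.
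Moreover, their criterion only asserts that some probability
distribution on operations exists, so further work is needed to reach
the explicit list in~\cite{JKT}. We use none of them.

Our aim is a short, self-contained proof of the classification
in~\cite{JKT} (Theorem~\ref{thm:main}). The main change is that we do
not search for the multimorphism in a graph. We first find a linear
order that is correct on the definable pairs alone. If all pairs of
consecutive elements are definable, this order is the required chain.
If not, we make one such undefinable pair incomparable, and the result
is the required 1-defect chain. The other two parts of the proof shrink
to one sorting argument and one sum of four inequalities. Each of these
treats chains and all shapes of 1-defect chains together.

Section~\ref{sec:tract} contains the algorithm and the reduction to
unary and binary functions. Sections~\ref{sec:core} and~\ref{sec:graph}
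introduce constants and a graph on the definable pairs. The theorem is
proved in Section~\ref{sec:class}, with the construction of the order
postponed to Section~\ref{sec:order}.

Several ingredients come from earlier work. The algorithm uses the
passage from a fractional solution to multisets in~\cite{TZ12},
together with the uncrossing technique familiar from the Lov\'asz
extension~\cite{Lovasz}; Huber and Krokhin~\cite{HK} develop such an
extension for skew bisubmodular functions. The four inequalities of
Lemma~\ref{lem:local} occur in one case of the corresponding proof
in~\cite{JKT}, and our observation is that they carry the entire
induction. Section~\ref{sec:core} follows~\cite{JKT} and rests on the
indicator problem of~\cite{JCG}. The graph and the two lemmas of
Section~\ref{sec:graph} are adapted from Kolmogorov and
\v{Z}ivn\'y~\cite{KZ}, who were preceded by Takhanov~\cite{Takhanov};
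versions of them also appear in~\cite{JKT}.
Proposition~\ref{prop:unary} is due to~\cite{JKT} and is given a
shorter proof here. Lemma~\ref{lem:order} is close to the treatment of
the chain case in~\cite{JKT}, and to the proof in~\cite{KTZ} that
symmetric tournament pairs imply submodularity.

\section{Preliminaries}\label{sec:prel}

Operations and order relations on $D$ are extended to tuples coordinate
by coordinate. Except in Section~\ref{sec:tract}, the language $\Gamma$
is $\{0,1\}$-valued.

\subsection{Expressive power}

A \emph{gadget} is an expression $\gamma+\sum_i\rho_ih_i(\tup t_i)$
with $\gamma\in\Q$, $\rho_i\in\Q_{\ge0}$ and $h_i\in\Gamma$, in which
each entry of $\tup t_i$ is a variable or an element of $D$. Let $\ex$
be the set of functions obtained by minimising a gadget over some,
possibly none, of its variables. We call these variables
\emph{auxiliary}.

The set $\ex$ contains $\Gamma$. It is closed under addition of
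rational constants, multiplication by non-negative rationals,
permutation and fixing of arguments, and minimisation over an argument.
It is also closed under sums, with arguments shared in any way, since
the auxiliary variables of the summands can be kept disjoint.

\subsection{Multimorphisms and submodularity}

A pair of operations $f,g:D^2\to D$ is a
\emph{multimorphism}~\cite{CCJK} of $h:D^k\to\Q$ if
\begin{equation}\label{eq:mm}
h(f(\tup x,\tup y))+h(g(\tup x,\tup y))\le h(\tup x)+h(\tup y)
\qquad\text{for all }\tup x,\tup y\in D^k .
\end{equation}
It is a multimorphism of $\Gamma$ if this holds for every
$h\in\Gamma$. A \emph{chain} is a linear order on $D$ together with the
operations $f=\min$ and $g=\max$. If these form a multimorphism of
$\Gamma$, then $\Gamma$ is \emph{submodular} on the chain.

\section{The Tractable Classes}\label{sec:tract}

\begin{definition}[\cite{JKT}]
Consider a partial order on $D$ with exactly one incomparable pair
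$\{b,c\}$, called the \emph{defect}. Let $f$ and $g$ be commutative
operations that return the minimum and the maximum of comparable
arguments, and suppose that
\[
a:=f(b,c)\quad\text{and}\quad d:=g(b,c)
\]
lie outside $\{b,c\}$ and satisfy $a<d$. The order and the two
operations form a \emph{1-defect chain}. A multimorphism $(f,g)$ of
this kind is a \emph{1-defect chain multimorphism}.
\end{definition}

Every element outside the defect is below both $b$ and $c$ or above
both, for otherwise $b$ and $c$ would be comparable. In this section,
$D$ is any finite set and $(f,g)$ belongs to a chain or to a 1-defect
chain. For a chain, everything said about $a,b,c,d$ is to be ignored.

\begin{proposition}\label{prop:tract}
If $(f,g)$ is a multimorphism of $\Gamma$, then $\VCSP(\Gamma)$ is
solvable in polynomial time.
\end{proposition}

\begin{proof}
Take an instance $\sum_i\rho_ih_i(\tup v_i)$ in which every variable
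occurs, and let $k_i$ be the arity of $h_i$. The basic linear program
asks for probability distributions $\mu_v$ on $D$, one for each
variable, and $\lambda_i$ on $D^{k_i}$, one for each term. The $r$th
marginal of $\lambda_i$ must equal $\mu_v$ whenever $v$ is the $r$th
entry of $\tup v_i$. The objective is to minimise
$\sum_i\rho_i\sum_{\tup x}\lambda_i(\tup x)h_i(\tup x)$. The program
has polynomial size, so a rational optimal solution can be found in
polynomial time~\cite{Schrijver}. Every assignment gives a feasible
solution, so the optimal value $L$ is at most the measure of any
assignment.

Put $\epsilon_v=\min\{\mu_v(b),\mu_v(c)\}$. Obtain $\mu_v^*$ from
$\mu_v$ by subtracting $\epsilon_v$ at $b$ and at $c$, and adding
$\epsilon_v$ at $a$ and at $d$. The support of $\mu_v^*$ does not
contain both $b$ and $c$, so it has a least element. The algorithm
assigns this element to $v$.

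To analyse it, let $N$ be a common denominator of the solution. Write
$\lambda_i$ as a table with $N$ rows, in which each tuple $\tup x$
occurs $N\lambda_i(\tup x)$ times. The columns are labelled by the
entries of $\tup v_i$, and a column labelled $v$ contains each $s\in D$
exactly $N\mu_v(s)$ times. Now sort each table as follows. As long as
there are rows $j<l$ holding tuples $\tup x\not\le\tup y$, put
$f(\tup x,\tup y)$ in row $j$ and $g(\tup x,\tup y)$ in row $l$.
By~\eqref{eq:mm}, the sum of $h_i$ over the rows does not increase.

In each column, such a step leaves the two entries alone, swaps them
into increasing order, or \emph{replaces} $b$ and $c$ by $a$ and $d$.
No step creates a new $b$ or $c$, so only finitely many steps involve a
replacement. Fix a strictly increasing map $D\to\mathbb{Z}$, and call
its values ranks. Every step without a replacement increases the
bounded integer $\sum_j j\cdot(\text{sum of the ranks in row }j)$.
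Hence the process stops.

At the end, every column is weakly increasing. In particular, it does
not contain both $b$ and $c$. A column labelled $v$ has therefore
undergone exactly $N\epsilon_v$ replacements, and it lists the multiset
$N\mu_v^*$ in increasing order. Thus all columns labelled $v$, in all
tables, are identical. Let $\sigma_j(v)$ be their $j$th entry. The
assignments $\sigma_1,\dots,\sigma_N$ have average measure at most $L$,
and none has measure below $L$. So all of them are optimal, and
$\sigma_1$ is the output of the algorithm. \qed
\end{proof}

Next we show that~\eqref{eq:mm} can be checked on one and two
coordinates. For chains this goes back to Topkis~\cite{Topkis}, and for
1-defect chains to~\cite{JKT}. Consider the following conditions on a
unary function $u$ and a binary function $\phi$:
\begin{align}
u(a)+u(d)&\le u(b)+u(c), \tag{U}\label{eq:U}\\
\phi(s,t)+\phi(s',t')&\le\phi(s,t')+\phi(s',t)
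\quad\text{whenever $s\le s'$ and $t\le t'$.} \tag{B}\label{eq:B}
\end{align}

\begin{lemma}\label{lem:local}
Let $h:D^k\to\Q$. Suppose that fixing all but one argument of $h$
always gives a function satisfying~\eqref{eq:U}, and that fixing all
but two always gives a function satisfying~\eqref{eq:B}. Then $(f,g)$
is a multimorphism of $h$.
\end{lemma}

\begin{proof}
Reversing the order and exchanging $f$ with $g$ affects neither the
hypothesis nor the conclusion. If $a$ is above $b$ and $c$, then so is
$d$. We may therefore assume that $a<b,c$, so that $f(s,t)\le s,t$ for
all $s,t\in D$.

Let $s\le s'$. By~\eqref{eq:B}, the difference
$h(s',\tup z)-h(s,\tup z)$ does not grow when one entry of $\tup z$ is
raised. Raising the entries one at a time gives
\begin{equation}\label{eq:mono}
h(s,\tup z)+h(s',\tup z')\le h(s,\tup z')+h(s',\tup z)
\quad\text{whenever }(s,\tup z)\le(s',\tup z').
\end{equation}

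We prove~\eqref{eq:mm} by induction on $k$. For $k=1$ it is either an
equality or~\eqref{eq:U}. For $k\ge2$, write the two tuples as
$(s,\tup x)$ and $(t,\tup y)$. If they have comparable entries in some
coordinate, we may move that coordinate to the front, and exchange the
tuples if necessary, so that $s\le t$. Otherwise, their entries form
the defect in every coordinate. Put $s^-=f(s,t)$, $s^+=g(s,t)$,
$\tup x^-=f(\tup x,\tup y)$ and $\tup x^+=g(\tup x,\tup y)$. Then
\begin{align*}
h(s^-,\tup x)+h(s^+,\tup x)&\le h(s,\tup x)+h(t,\tup x),\\
h(t,\tup x^-)+h(t,\tup x^+)&\le h(t,\tup x)+h(t,\tup y),\\
h(s^-,\tup x^-)+h(t,\tup x)&\le h(s^-,\tup x)+h(t,\tup x^-),\\
h(s^+,\tup x^+)+h(t,\tup x)&\le h(s^+,\tup x)+h(t,\tup x^+).
\end{align*}
The first two lines hold by induction. The third is~\eqref{eq:mono},
because $(s^-,\tup x^-)\le(t,\tup x)$. The fourth is an equality if
$s\le t$, because then $s^+=t$. In the remaining case,
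$(s^+,\tup x^+)=(d,\dots,d)$ and $(t,\tup x)\in\{b,c\}^k$. These tuples
are comparable, so the fourth line is again~\eqref{eq:mono}. Adding the
four lines and cancelling leaves
$h(s^-,\tup x^-)+h(s^+,\tup x^+)\le h(s,\tup x)+h(t,\tup y)$. \qed
\end{proof}

\section{Cores and Constants}\label{sec:core}

A map $e:D\to D$ is an \emph{endomorphism} of $\Gamma$ if
$h(\tup x)=0$ implies $h(e(\tup x))=0$, for all $h\in\Gamma$ and all
$\tup x$. As in~\cite{JKT}, we call $\Gamma$ a \emph{core} if every
endomorphism is injective. We need two properties of cores.

\begin{proposition}\label{prop:const}
If $\Gamma$ is a core and $\psi\in\ex$, then $\VCSP(\{\psi\})$ reduces
in polynomial time to $\MinCSP(\Gamma)$.
\end{proposition}

\begin{proof}
Replace each occurrence of $\psi$ by a copy of its gadget with fresh
auxiliary variables, and drop the additive constants. It remains to
minimise a weighted sum of functions from $\Gamma$ in which some
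arguments are elements of $D$. Let $W$ be its total weight. Substitute
a new variable $v_s$ for each element $s\in D$, and add the penalty
\[
(W+1)\sum_{h\in\Gamma}\ \sum_{\tup x\in h^{-1}(0)}
h(v_{x_1},\dots,v_{x_k}).
\]
This is an instance of $\MinCSP(\Gamma)$. An assignment that sends each
$v_s$ to $s$ pays no penalty and has measure at most $W$. Hence an
optimal assignment $\sigma$ pays no penalty either, which means that
$e:s\mapsto\sigma(v_s)$ is an endomorphism. Since $\Gamma$ is a core,
$e$ is a permutation. It maps each finite set $h^{-1}(0)$ injectively
into itself, and hence onto itself, so $h(e(\tup x))=h(\tup x)$ for all
$h\in\Gamma$ and all $\tup x$. Therefore $e^{-1}\circ\sigma$ is also
optimal. It sends each $v_s$ to $s$, so it minimises the original
sum. \qed
\end{proof}

\begin{lemma}\label{lem:sep}
If $\Gamma$ is a core and $s,t\in D$ are distinct, then $\ex$ contains
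a function $u:D\to\{0,1\}$ with $u(s)=0$ and $u(t)=1$.
\end{lemma}

\begin{proof}
The map $e$ that sends $s$ to $t$ and fixes all other elements is not
an endomorphism. So $h(\tup x)=0$ and $h(e(\tup x))=1$ for some
$h\in\Gamma$ and some $\tup x$. To obtain $u$, replace all occurrences
of $s$ in $h(\tup x)$ by a single variable. \qed
\end{proof}

\section{A Graph of Definable Pairs}\label{sec:graph}

Let $\Gamma$ be a core over a finite set $D$. For ordered pairs
$p=(s,s')$ and $q=(t,t')$, a unary function $u$ and a binary function
$\phi$, put
\begin{align*}
\rev p&=(s',s),\qquad \partial_pu=u(s')-u(s),\\
\delta_\phi(p,q)&=\phi(s,t')+\phi(s',t)-\phi(s,t)-\phi(s',t').
\end{align*}
Thus~\eqref{eq:B} says that $\delta_\phi(p,q)\ge0$ whenever $s\le s'$
and $t\le t'$. Note that
\begin{equation}\label{eq:bilinear}
\delta_\phi(p,q)=\partial_p\phi(\cdot,t)-\partial_p\phi(\cdot,t')
=\partial_q\phi(s,\cdot)-\partial_q\phi(s',\cdot).
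\end{equation}

A two-element subset of $D$ is \emph{definable} if it is the set of
minimisers of some unary function in $\ex$. The \emph{vertices} of our
graph are the ordered pairs $(s,s')$ for which $\{s,s'\}$ is definable.
Vertices $p$ and $q$, possibly equal, are adjacent if
$\delta_\phi(p,q)>0$ for some binary $\phi\in\ex$. We then write
$p\sim q$. This relation is symmetric, since the arguments of $\phi$
can be exchanged. Reversing one of the two pairs changes the sign of
$\delta_\phi$. Hence $p\sim q$ implies $\rev p\sim\rev q$, and
$\delta_\phi(p,q)<0$ implies $p\sim\rev q$.

\begin{lemma}\label{lem:normal}
If $(s,s')\sim(t,t')$, then some binary $\psi\in\ex$ equals $0$ at
$(s,t)$ and $(s',t')$, equals $1$ at $(s,t')$ and $(s',t)$, and is at
least $1$ everywhere else.
\end{lemma}

\begin{proof}
Let $p=(s,s')$ and $q=(t,t')$, and take $\phi\in\ex$ with
$\delta_\phi(p,q)>0$. By Lemma~\ref{lem:sep} and scaling, there are
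unary $\alpha,\beta\in\ex$ for which $\partial_p\alpha$ and
$\partial_q\beta$ are any two prescribed rationals. Choose them so that
$\psi_0(x,y)=\phi(x,y)+\alpha(x)+\beta(y)$ satisfies
\[
\psi_0(s,t)=\psi_0(s',t')\quad\text{and}\quad\psi_0(s,t')=\psi_0(s',t).
\]
This is possible, as the two equations prescribe the sum and the
difference of $\partial_p\alpha$ and $\partial_q\beta$. The second
common value exceeds the first, because
$\delta_{\psi_0}(p,q)=\delta_\phi(p,q)>0$. Shift and scale $\psi_0$ so
that the two values become $0$ and $1$. Finally, take non-negative
$u,w\in\ex$ that vanish exactly on $\{s,s'\}$ and $\{t,t'\}$,
respectively, and add a large multiple of $u(x)+w(y)$. \qed
\end{proof}

\begin{lemma}\label{lem:graph}
The relation $\sim$ is transitive. If $p\sim\rev p$ for some vertex
$p$, then $\MinCSP(\Gamma)$ is NP-hard.
\end{lemma}

\begin{proof}
Let $(s,s')\sim(t,t')\sim(r,r')$, and let $\psi$ and $\psi'$ be given
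by Lemma~\ref{lem:normal} for these two edges. The function
$\min_y\,(\psi(x,y)+\psi'(y,z))$ belongs to $\ex$. It is $0$ at $(s,r)$
and $(s',r')$, and at least $1$ at $(s,r')$ and $(s',r)$. Hence
$(s,s')\sim(r,r')$.

Now let $(s,s')\sim(s',s)$, and let $\psi$ be given by
Lemma~\ref{lem:normal}. For a graph $H$, consider the sum of
$\psi(v,w)$ over the edges $vw$ of $H$. Changing all values outside
$\{s,s'\}$ to $s$ increases no term. On assignments with values in
$\{s,s'\}$, the sum counts the edges that are not cut. So the NP-hard
problem \MaxCut~\cite{GJS} reduces to $\VCSP(\{\psi\})$, and
Proposition~\ref{prop:const} applies. \qed
\end{proof}

\section{The Classification on Four Elements}\label{sec:class}

We first determine what happens when a pair is not definable.

\begin{proposition}\label{prop:unary}
Let $\Gamma$ be a core over a four-element set $\{a,b,c,d\}$, and
suppose that $\{b,c\}$ is not definable. Then $\{a,b\}$, $\{a,c\}$,
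$\{b,d\}$ and $\{c,d\}$ are definable, and every unary $u\in\ex$
satisfies $u(a)+u(d)\le u(b)+u(c)$.
\end{proposition}

\begin{proof}
Write a unary function $u$ as $(u(a),u(b),u(c),u(d))$. Call
$z\in\{a,d\}$ \emph{avoidable} if some unary function in $\ex$ is
minimised by both $b$ and $c$, but not by $z$. If $a$ and $d$ were both
avoidable, the sum of the two witnesses would define $\{b,c\}$. By
symmetry, assume that $a$ is unavoidable.

Lemma~\ref{lem:sep} gives $\{0,1\}$-valued $u_1,u_2\in\ex$ with
$u_1(a)=u_2(a)=1$ and $u_1(b)=u_2(c)=0$. Since $a$ is unavoidable,
$u_1(c)=u_2(b)=1$. For the same reason, $u_1+u_2=(2,1,1,\ast)$ must
vanish at $d$. Hence
\[
u_1=(1,0,1,0)\quad\text{and}\quad u_2=(1,1,0,0).
\]
Suppose that $w$ witnesses that $d$ is avoidable. Then
$w(a)=w(b)=w(c)<w(d)$, and $u_1+u_2+Kw$ defines $\{b,c\}$ for large
$K$, a contradiction. So $d$ is unavoidable too. Exchanging the roles
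of $a$ and $d$ shows that $\ex$ contains $(0,0,1,1)=1-u_2$ and
$(0,1,0,1)=1-u_1$. These four functions define the four stated pairs.

It also follows that $\ex$ contains all rational multiples of $u_1$ and
$u_2$, including the negative ones. So for any unary $u\in\ex$, it
contains
\[
u+(u(d)-u(c))\,u_1+(u(d)-u(b))\,u_2 .
\]
This function takes the value $u(d)$ at $b$, $c$ and $d$. Since $a$ is
unavoidable, its value $u(a)+2u(d)-u(b)-u(c)$ at $a$ is at most
$u(d)$. \qed
\end{proof}

The last ingredient is proved in Section~\ref{sec:order}.

\begin{proposition}\label{prop:order}
Let $\Gamma$ be a core over a four-element set $D$, and suppose that no
vertex $p$ satisfies $p\sim\rev p$. Then there is a chain or a 1-defect
chain on $D$ for which all binary functions in $\ex$
satisfy~\eqref{eq:B} and, if there is a defect, all unary functions in
$\ex$ satisfy~\eqref{eq:U}.
\end{proposition}

\begin{theorem}[Jonsson, Kuivinen, and Thapper~\cite{JKT}]\label{thm:main}
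Let $\Gamma$ be a finite $\{0,1\}$-valued core over a four-element
domain. The problem $\MinCSP(\Gamma)$ is solvable in polynomial time
when $\Gamma$ is submodular on a chain or has a 1-defect chain
multimorphism. In every other case it is NP-hard.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:tract}. If $p\sim\rev p$ for
some vertex $p$, then the problem is NP-hard by Lemma~\ref{lem:graph}.
If there is no such vertex, take the chain or 1-defect chain from
Proposition~\ref{prop:order}. Fixing arguments of a function in
$\Gamma$ gives a function in $\ex$. So by Lemma~\ref{lem:local}, the
associated pair $(f,g)$ is a multimorphism of $\Gamma$. \qed
\end{proof}

\section{Proof of Proposition~\ref{prop:order}}\label{sec:order}

Given an order on $D$, call a vertex $(s,s')$ \emph{increasing} if
$s<s'$. The next lemma holds for a core over any finite domain.

\begin{lemma}\label{lem:order}
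If no vertex $p$ satisfies $p\sim\rev p$, then $D$ has a linear order
such that $\delta_\phi(p,q)\ge0$ for all increasing vertices $p,q$ and
all binary $\phi\in\ex$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graph}, $\sim$ is an equivalence relation on the
vertices that have a neighbour. Reversal permutes its classes, and by
hypothesis it fixes none of them. Choose one class from each pair of
mutually reverse classes, and let $P$ be the union of the chosen
classes.

Regard the members of $P$ as the arcs of a directed graph on $D$.
Suppose that $p_1,\dots,p_n\in P$ form a directed cycle. Choose a
vertex $q$ and a function $\phi\in\ex$ with $\delta_\phi(p_1,q)>0$.
By~\eqref{eq:bilinear}, the sum $\sum_j\delta_\phi(p_j,q)$ telescopes
to zero, so $\delta_\phi(p_j,q)<0$ for some $j$. Now $p_1\sim q$ and
$p_j\sim\rev q$, which puts both $q$ and $\rev q$ in $P$. This
contradicts the choice of $P$. Hence there is no directed cycle, and
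some linear order on $D$ makes every member of $P$ increasing.

Suppose that $\delta_\phi(p,q)<0$ for increasing vertices $p$ and $q$.
Then $p\sim\rev q$, so $P$ contains either $p$ and $\rev q$, or
$\rev p$ and $q$. Both are impossible, since neither $\rev q$ nor
$\rev p$ is increasing. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:order}]
Fix the linear order from Lemma~\ref{lem:order}. Call an ordered pair
$p\in D^2$ \emph{positive} if there are increasing vertices
$p_1,\dots,p_n$, with $n\ge0$, such that
\[
\partial_pu=\partial_{p_1}u+\dots+\partial_{p_n}u
\qquad\text{for every unary }u\in\ex .
\]
The rows and columns of a binary $\phi\in\ex$ belong to $\ex$. So if
$p$ and $q$ are positive, then~\eqref{eq:bilinear} and
Lemma~\ref{lem:order} give
$\delta_\phi(p,q)=\sum_{j,l}\delta_\phi(p_j,q_l)\ge0$. To
obtain~\eqref{eq:B} for an order, it therefore suffices to show that
$(s,s')$ is positive whenever $s<s'$ in that order.

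If all three pairs of consecutive elements are definable, this holds
for the linear order by telescoping, and we have the required chain.

Otherwise, let $b$ and $c$ be consecutive elements such that $\{b,c\}$
is not definable, and let $a<d$ be the other two elements. Erase the
comparison between $b$ and $c$. Since they are consecutive, what
remains is a partial order. With $f(b,c)=a$ and $g(b,c)=d$, it is a
1-defect chain. Proposition~\ref{prop:unary} gives~\eqref{eq:U}. It
also shows that every comparable pair other than $\{a,d\}$ is
definable, and hence positive when listed in increasing order.

It remains to show that $(a,d)$ is positive. This is clear if $\{a,d\}$
is definable. If it is not, then Proposition~\ref{prop:unary} applies
to $\{a,d\}$ as well. Every unary $u\in\ex$ then satisfies
$u(a)+u(d)=u(b)+u(c)$, that is,
\[
\partial_{(a,d)}u=\partial_{(a,b)}u+\partial_{(a,c)}u
=\partial_{(b,d)}u+\partial_{(c,d)}u .
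\]
If $a<b,c$, the first sum shows that $(a,d)$ is positive. Otherwise
$b,c<a<d$, and the second sum does. \qed
\end{proof}

\section{Discussion}

Languages that are not cores are usually handled by quoting the
classifications on smaller domains. The lemmas above cover those
domains too, so the full dichotomy needs no further input.

\begin{corollary}
For every finite $\{0,1\}$-valued language $\Gamma$ on at most four
elements, $\MinCSP(\Gamma)$ is solvable in polynomial time or NP-hard.
\end{corollary}

\begin{proof}
Let $e$ be an endomorphism with an image of least size. Composing an
assignment with $e$ does not increase its measure, so restricting
$\Gamma$ to this image gives an equivalent problem. The restriction is
a core, by the choice of $e$. We may thus assume that $\Gamma$ is a
core and, by Theorem~\ref{thm:main}, that $|D|\le3$.

Now every pair is definable. This is trivial for $|D|\le2$. For
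$D=\{a,b,c\}$, take $\{0,1\}$-valued $u_1,u_2\in\ex$ with
$u_1(a)=u_2(a)=1$ and $u_1(b)=u_2(c)=0$. Then one of $u_1$, $u_2$ and
$u_1+u_2$ defines $\{b,c\}$. So either Lemma~\ref{lem:graph} gives
NP-hardness, or Lemma~\ref{lem:order} gives a chain for
which~\eqref{eq:B} holds. In the second case, the problem is tractable
by Lemma~\ref{lem:local} and Proposition~\ref{prop:tract}. \qed
\end{proof}

The algorithm in~\cite{JKT} does more than the classification requires,
since it also minimises a function given only by a value oracle.
Proposition~\ref{prop:tract} needs the objective as an explicit sum and
does not recover that additional result.

In the proof of Theorem~\ref{thm:main}, the size of the domain matters
only in Proposition~\ref{prop:unary} and in the final step of
Section~\ref{sec:order}. An explicit classification on five elements by
this method would start from a description of the undefinable pairs
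there. For rational costs, new tractable cases appear already on three
elements~\cite{HKP}, so the restriction to $\{0,1\}$-valued functions
cannot be dropped.

\end{document}
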